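# A one-functional proof of vorticity confinement for the Euler-α equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrose, Lopes Filho and Nussenzveig Lopes proved that the support of a nonnegative, compactly supported, measure-valued Euler-α vorticity grows at most like $(t\log t)^{1/4}$. We give a short proof, in which a single explicit integral over an expanding disk is shown to stay negative. There is no decomposition into regions, no tail estimate and no hierarchy of moments. The proof gives the stronger bound $O(t^{1/4})$, with explicit constants independent of α. It also applies to the Krasny vortex blob, a case those authors left open.

## 1. Introduction

Write $x^\perp=(-x_2,x_1)$ and fix $\alpha>0$. The Euler-α equations for the unfiltered vorticity $q$ in the plane are

$$
\partial_tq+u\cdot\nabla q=0,\qquad u=\nabla^\perp\Delta^{-1}(1-\alpha^2\Delta)^{-1}q .
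$$

Oliver and Shkoller [8] proved that every finite Radon measure $q_0$ gives a unique global weak solution, which we denote by $q_t$. Our aim is a simple proof of the main theorem of [1].

**Theorem A** (Ambrose, Lopes Filho, Nussenzveig Lopes). *Let $q_0\ge0$ be a finite Radon measure supported in the disk of radius $R_0>0$ about the origin. There is $C>0$, depending on $R_0$ and on the mass, center of mass and moment of inertia of $q_0$, such that for every $t\ge0$ the support of $q_t$ lies in the disk about the origin of radius*

$$
8R_0+C\,[t\log(2+t)]^{1/4}.
$$

### Previous results

For the Euler equations with nonnegative vorticity, Marchioro [7] bounded the radius of the support by $O(t^{1/3})$. Iftimie, Sideris and Gamblin [5] obtained $O((t\log t)^{1/4})$. Their appendix contains a second proof, due to Gamblin, based on high moments. Serfati independently obtained a bound with iterated logarithms; see [4, Remark 2]. The proof of Theorem A in [1] adapts the first proof in [5].

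The best bound for Euler is due to Cao, Fan and Wang [3], who recently proved $O(t^{1/4})$ for compactly supported nonnegative $L^1$ data. They use a quadratic system of inequalities for the moments. Their paper treats the Euler kernel. To my knowledge, Theorem A has remained the best stated bound for Euler-α.

### What is new

The main contribution is the proof in Section 3, which yields the following stronger statement.

**Theorem 1.** *Let $q_0\ge0$ be a nonzero finite Radon measure with compact support $S_0$. Put*

$$
c=\frac{\int x\,dq_0}{\int dq_0},\qquad I=\int|x-c|^2\,dq_0,\qquad r_0=\max_{x\in S_0}|x-c| .
$$

*Then, for every $\alpha>0$ and $t\ge0$,*

$$
|x-c|^4\le 4r_0^4+48\,It\qquad\text{for all }x\in\operatorname{supp}q_t .
$$

**Theorem 1 implies Theorem A.** The case $q_0=0$ is trivial. Otherwise $|c|\le R_0$, $r_0\le2R_0$ and $I\le i_0:=\int|x|^2dq_0$. Since $48<81\log2$, every $x\in\operatorname{supp}q_t$ satisfies

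$$
|x|\le(1+2\sqrt2)R_0+(48\,i_0t)^{1/4}<4R_0+3\,i_0^{1/4}\,[t\log(2+t)]^{1/4}.
$$

So any positive $C\ge3i_0^{1/4}$ works. ∎

Apart from textbook formulas for the kernel, the only outside input is the well-posedness theorem of [8], which is needed to state Theorem A. Section 4 treats other kernels, and Section 5 compares the proof with the earlier ones.

## 2. The setting

**The kernel.** Let $G$ be the convolution kernel of $(1-\alpha^2\Delta)^{-1}$. The formula for the velocity of a radial vorticity [6, Chapter 2] gives $u=K*q$, where

$$
K(z)=\gamma(|z|)\,\frac{z^\perp}{2\pi|z|^2},\qquad K(0)=0,\qquad \gamma(r)=\int_{|x|<r}G\,dx .
$$

We have $(1-\alpha^2\Delta)^{-1}=\int_0^\infty e^{-\tau}e^{\alpha^2\tau\Delta}\,d\tau$. The heat kernel at time $s$ has mass $1-e^{-r^2/(4s)}$ in the disk of radius $r$. Hence

$$
\gamma(r)=\int_0^\infty e^{-\tau}\,(1-e^{-\theta})\,d\tau,\qquad \theta=\frac{r^2}{4\alpha^2\tau}.
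$$

Since $r\,\partial_r(1-e^{-\theta})=2\theta e^{-\theta}\in[0,1]$, we get

$$
|\gamma(r)|\le1,\qquad r\,|\gamma'(r)|\le1\qquad(r>0).\tag{1}
$$

Also $1-e^{-\theta}\le\theta^{3/4}$ gives $\gamma(r)=O(r^{3/2})$, so $K$ is bounded and continuous.

**The flow.** The solution of [8, Theorem 1 and Section 3] is transported by its flow. That is, there is a continuous map $X(\xi,t)$, of class $C^1$ in $t$, such that

$$
X(\xi,0)=\xi,\qquad \partial_tX=u(X,t),\qquad u(\cdot,t)=K*q_t,\qquad q_t=X(\cdot,t)_\#\,q_0 .\tag{2}
$$

Thus $q_t\ge0$, its mass is constant, and its support is the compact set $X(S_0,t)$. The velocity $u(x,t)=\int K(x-X(\xi,t))\,dq_0(\xi)$ is bounded and continuous in $(x,t)$. We may therefore differentiate integrals of $C^1$ functions against $q_t$ by the chain rule along trajectories.

**Conserved quantities.** Define

$$
b(x,y)=2x\cdot K(x-y)=\frac{\gamma(|x-y|)}{\pi|x-y|^2}\;x^\perp\!\cdot y,\qquad b(x,x)=0 .
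$$

Then

$$
2x\cdot u(x,t)=\int b(x,y)\,dq_t(y),\qquad b(y,x)=-b(x,y).\tag{3}
$$

Since $K$ is odd and $b$ is antisymmetric, $\int u\,dq_t=0$ and $\int 2x\cdot u\,dq_t=0$. So the center of mass and the moment of inertia are conserved. After a translation we may assume $c=0$, and then

$$
\int x\,dq_t=0,\qquad\int|x|^2\,dq_t=I\qquad(t\ge0).\tag{4}
$$

## 3. Proof of Theorem 1

We use a weight $w$ that blows up on a circle enclosing the support. The lemma below introduces one function $U$ which gives both the radial velocity on that circle and the weighted radial flux inside it. It also bounds $U$ by the integral of the weight.

**Lemma 2.** *Let $q\ge0$ be a finite measure with compact support in $\{|x|^2<\rho\}$ and with $\int y\,dq(y)=0$. Put $u=K*q$ and*

$$
w(x)=\frac{|x|^2}{\rho-|x|^2},\qquad U(x)=\int\frac{|x|^2-|y|^2}{\rho-|y|^2}\;b(x,y)\,dq(y).
$$

*Then:*

(a) $2x\cdot u(x)=U(x)$ *when* $|x|^2=\rho$;

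(b) $\displaystyle\int w^2\,(2x\cdot u)\,dq=\int w(1+w)\,U\,dq$;

(c) $\displaystyle|U(x)|\le\frac4\pi\int w\,dq$ *when* $|x|^2\le\rho$.

*Proof.* (a) This is immediate from (3).

(b) Since $1+w(x)=\rho/(\rho-|x|^2)$, we have

$$
(1+w(x))\,U(x)=\int\big(w(x)-w(y)\big)\,b(x,y)\,dq(y).
$$

Multiply by $w(x)$ and integrate against $dq(x)$. The term $w(x)w(y)b(x,y)$ is antisymmetric and integrates to zero. By (3), what remains is (b).

(c) Define $e(x,y)$ by

$$
\pi\,(|x|^2-|y|^2)\,b(x,y)=\gamma(|x|)\,x^\perp\!\cdot y+e(x,y).
$$

We claim that $|e(x,y)|\le3|y|^2$. Let $z=x-y$ and $d=\min(|x|,|z|)$. Since $x^\perp\!\cdot y=z^\perp\!\cdot y$, we have $|x^\perp\!\cdot y|\le d\,|y|$. If $d=0$, then $e=0$. If $d>0$, the identity $|x|^2-|y|^2=|z|^2+2z\cdot y$ gives

$$
e(x,y)=(x^\perp\!\cdot y)\left[\gamma(|z|)-\gamma(|x|)+2\gamma(|z|)\,\frac{z\cdot y}{|z|^2}\right].
$$

By (1) and the mean value theorem, the bracket is at most $|y|/d+2|y|/d$ in absolute value. This proves the claim.

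Now use $1/(\rho-|y|^2)=(1+w(y))/\rho$ and $\int y\,dq=0$ to write

$$
\pi U(x)=\gamma(|x|)\int\frac{x^\perp\!\cdot y}{\rho}\,w(y)\,dq(y)+\int\frac{e(x,y)}{\rho-|y|^2}\,dq(y).
$$

Since $|x^\perp\!\cdot y|\le\rho$, the two terms are bounded in absolute value by $\int w\,dq$ and $3\int w\,dq$. ∎

**Proof of Theorem 1.** If $I=0$, then (4) shows that $q_t$ is supported at the origin. Assume $I>0$, so that $r_0>0$, and set

$$
\rho(t)=(4r_0^4+48It)^{1/2},\qquad\text{so that}\qquad \rho(0)=2r_0^2,\quad \rho'=\frac{24I}{\rho}.
$$

Let $T\in(0,\infty]$ be the first time at which the continuous function $\max_{\xi\in S_0}|X(\xi,t)|^2$ reaches $\rho(t)$. We show that $T=\infty$.

*Step 1: the functional.* Write $a=|x|^2/\rho(t)$, so that $w=a/(1-a)$. For $t<T$ define

$$
E(t)=\int\psi(a)\,dq_t,\qquad \psi(a)=\frac a{1-a}+2\log(1-a).
$$

On compact subintervals of $[0,T)$ the support stays away from $a=1$, so $E$ is $C^1$ on $[0,T)$.

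We have $\psi(0)=0$ and $\psi'=w^2-1$. For $0\le a<1$,

$$
w\le4a+2\psi,\qquad 3\psi\le a\,(w^2-3).\tag{5}
$$

The first inequality follows by integrating $dw/da=(1+w)^2\le2+2w^2=4+2\psi'$. The second follows from

$$
\psi+a=\int_0^a\frac{s^2}{(1-s)^2}\,ds\le\frac{a^3}{3(1-a)^2}=\frac{aw^2}3 .
$$

At $t=0$ we have $w\le1$ on the support, so $3\psi\le-2a$ there. Hence $E(0)<0$.

*Step 2: $E$ stays negative.* Consider a time $t<T$ at which $E(t)\le0$. By (4), $\int a\,dq_t=I/\rho$. Lemma 2(c) and the first inequality in (5) then give

$$
|U(x)|\le\frac4\pi\Big(\frac{4I}\rho+2E\Big)\le\frac{6I}{\rho}=\frac{\rho'}4\qquad\text{for }|x|^2\le\rho .\tag{6}
$$

Along trajectories, $\rho\,\dot a=2x\cdot u-\rho'a$. Therefore

$$
\begin{aligned}
\rho E'&=\int(w^2-1)\,(2x\cdot u-\rho'a)\,dq_t\\
&=\int\big[\,w(1+w)\,U-\rho'a\,(w^2-1)\big]\,dq_t\\
&\le\frac{\rho'}2\int a\,(3-w^2)\,dq_t\\
&\le-\frac32\,\rho'E .
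\end{aligned}
$$

The second line uses Lemma 2(b) and $\int2x\cdot u\,dq_t=0$. The third uses (6) and $w(1+w)=a(1+w)^2\le2a(1+w^2)$. The fourth is the second inequality in (5).

Thus $(\rho^{3/2}E)'\le0$ whenever $E\le0$. If $E$ had a first zero $t_1<T$, then $\rho^{3/2}E$ would be nonincreasing on $[0,t_1]$, contradicting $E(0)<0$. So $E<0$ on $[0,T)$, and (6) holds for all $t<T$.

*Step 3: no contact.* Suppose $T<\infty$. By Lemma 2(a) and (6),

$$
2x\cdot u(x,t)\le\rho'(t)/4\qquad\text{whenever }|x|^2=\rho(t),\ t<T .
$$

Since $u$ is continuous, this also holds at $t=T$. On the other hand, for some $\xi\in S_0$ the function $|X(\xi,t)|^2-\rho(t)$ is negative for $t<T$ and zero at $T$. Its derivative at $T$ is therefore nonnegative. At $x=X(\xi,T)$ we obtain

$$
\rho'(T)\le2x\cdot u(x,T)\le\rho'(T)/4,
$$

which is impossible because $\rho'(T)>0$. Hence $T=\infty$. ∎

## 4. Vortex blobs and the Euler kernel

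The proof used only the form of $K$, its boundedness and continuity, the bounds (1), and the flow (2) for $\xi\in S_0$. If (1) holds with a constant $\Lambda$ in place of $1$, the conclusion holds with $\Lambda I$ in place of $I$. Indeed, the kernel $K/\Lambda$ and the measure $\Lambda q$ generate the same flow.

**Corollary 3.** *Let $\phi\ge0$ be a continuous radial function of integral one, with*

$$
\Lambda:=\max\Big\{1,\;2\pi\sup_x|x|^2\phi(x)\Big\}<\infty .
$$

*Let $K_\varepsilon$ be the Biot–Savart kernel convolved with $\varepsilon^{-2}\phi(\cdot/\varepsilon)$. Suppose that*

$$
\dot X_i=\sum_{j=1}^N m_jK_\varepsilon(X_i-X_j),\qquad m_j>0,
$$

*and define $c,I,r_0$ from $q_0=\sum_jm_j\delta_{X_j(0)}$. Then*

$$
|X_i(t)-c|^4\le4r_0^4+48\,\Lambda It
$$

*for all $i$ and all $t\ge0$, whatever the values of $N$ and $\varepsilon$.*

*Proof.* The kernel $K_\varepsilon$ has the form in Section 2, with $\gamma(r)=\int_{|x|<r/\varepsilon}\phi\,dx$. We have $0\le\gamma\le1$ and $\gamma(r)=O(r^2)$, so $K_\varepsilon$ is bounded and continuous. Finally, $r\gamma'(r)$ is the value of $2\pi|x|^2\phi(x)$ at $|x|=r/\varepsilon$, which lies in $[0,\Lambda]$. ∎

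The Krasny blob $\phi(x)=\pi^{-1}(1+|x|^2)^{-2}$ has $\Lambda=1$. This answers the first open problem in [1, Section 5], where the method required exponential decay of $\phi$.

The proof also applies, with $\gamma\equiv1$, to Yudovich solutions of the Euler equations with bounded, nonnegative, compactly supported vorticity. Boundedness and continuity of $K$ served only to make $u$ bounded and continuous and the integrals absolutely convergent, and these facts hold for such solutions. This recovers the rate of [3] for bounded vorticity. It does not recover their sharper constants or their result for general $L^1$ weak solutions.

## 5. Comparison and credit

The earlier arguments are organized as follows.

* **The proof in [1], following [5].** The radial velocity is bounded by the tail mass of the filtered vorticity, which is then bounded by the tail mass of $q$. The latter is estimated with a two-parameter cutoff, four regions of $\mathbb R^2\times\mathbb R^2$ and seven integral estimates. Gronwall's lemma and a choice of parameters finish the proof.
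* **Gamblin's proof for Euler [5, Appendix].** The cutoff is replaced by an induction over the moments $\int|x|^{4n}dq$. One takes $n$ of order $\log t$ to bound the tail mass, and a separate estimate of the radial velocity is still needed.
* **The proof for Euler in [3].** No velocity estimate is needed. A kernel is factored and estimated for each $n$, which gives an infinite system of convolution inequalities for the moments. These are summed into truncated generating polynomials, which satisfy a partial differential inequality. A comparison with two auxiliary functions, a passage to infinite order and a choice of parameter finish the proof.

The present proof has one kernel estimate, $|e|\le3|y|^2$, and one scalar differential inequality, $(\rho^{3/2}E)'\le0$. The same bound (6) closes the differential inequality and keeps particles away from the circle. The filtered vorticity never appears, and α enters the estimates only through (1).

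Several ingredients are borrowed. The use of antisymmetry and of the radial velocity at the edge of the support is classical [7, 5]. The cancellation of a term linear in $y$ by the center of mass comes from [5], and its form with the factor $\gamma(|x|)$ appears in [1]. Cao, Fan and Wang [3] first showed that keeping the quadratic structure of the interaction removes the logarithm. Since $\psi(a)=\sum_{n\ge1}(1-2/n)a^n$, the functional $E$ can be viewed as a closed-form relative of their generating polynomials.

A potential with a pole at a moving barrier is the device used by Batson, Spielman and Srivastava [2] to control extreme eigenvalues. Lemma 2(b) is an analogue of the resolvent computation that closes the equation for the Stieltjes transform of Dyson's Brownian motion [9]. No result of [1, 2, 3, 5, 9] is used in the proof.
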